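\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\id}{\mathfrak}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{A quadratic large sieve inequality uniform in the number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the quadratic large sieve over a number field of discriminant $\pm D$ with the bound $(DMN)^\eps(M+N+\sqrt{DMN})$, the implied constant depending only on $\eps$ and the degree. For a fixed field and dyadic ranges, we also remove the $\eps$ from the terms $M$ and $N$.
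\end{abstract}
\maketitle

\section{Introduction}

Heath-Brown's large sieve for the Jacobi symbol \cite{HB} was carried over to $\Q(i)$ by Onodera \cite{O}, and to every number field $k$ by Goldmakher and Louvel \cite{GL}. For a quadratic Hecke family $\{\chi_{\id b}\}$ attached to an ideal $\id c$, the main theorem of \cite{GL} reads
\begin{equation}\label{eq:GL}
\sumstar_{\Nm\id a\le M}\Big|\sumstar_{\Nm\id b\le N}\lambda_{\id b}\chi_{\id b}(\id a)\Big|^2\ll_{k,\id c,\eps}(MN)^\eps(M+N)\|\lambda\|^2 .
\end{equation}
Here $\Nm$ is the absolute norm, $\|\lambda\|^2=\sum|\lambda_{\id b}|^2$, a star restricts a sum to squarefree integral ideals, and the ideals in \eqref{eq:GL} are prime to $\id c$. For $k=\Q$, Liu \cite{Liu} made the dependence on $\eps$ explicit, and Jiang, Lau and Tang \cite{JLT} have recently replaced $(MN)^\eps$ by a constant on dyadic ranges. Characters of higher order are treated in \cite{BGL} and \cite{dF}.

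In all of these works the field is fixed. Our aim is to let it vary. Bilinear estimates with an explicit dependence on the field, such as that of Smith \cite[\S5]{Sm}, are used in arithmetic statistics, but they do not have the strength of \eqref{eq:GL} in $M$ and $N$. Following the constants through \cite{GL} does not give a fixed power of the discriminant either: each step of the recursion there costs such a power, and there are about $1/\eps$ steps.

Let $k$ have degree $d$ and discriminant $\pm D$. A \emph{quadratic character} is a primitive Hecke character $\chi$ of $k$ with $\chi^2=1$, with any signs at the real places. Its conductor is denoted by $\id f_\chi$. Our main result is the following.

\begin{thm}\label{thm:main}
For every number field $k$, all $M,N\ge1$ and $\eps>0$, and all complex numbers $\lambda_{\id b}$,
\[
\sum_{\Nm\id f_\chi\le M}\Big|\sumstar_{\Nm\id b\le N}\lambda_{\id b}\chi(\id b)\Big|^2\ll_{d,\eps}(DMN)^\eps\big(M+N+\sqrt{DMN}\big)\|\lambda\|^2 ,
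\]
where $\chi$ runs over the quadratic characters of $k$.
\end{thm}

So the discriminant never costs more than $D^{1/2+\eps}$, and it costs only $D^\eps$ once $M$ and $N$ differ by a factor of $D$. The proof also gives a statement in the form of \eqref{eq:GL}.

\begin{thm}\label{thm:family}
Let $\mathcal S$ be a finite set of primes of $k$. Let $\chi_{\id b}$ be quadratic characters, indexed by a set of squarefree ideals, such that a prime outside $\mathcal S$ is ramified for $\chi_{\id b}$ exactly when it divides $\id b$. Then
\[
\sumstar_{\Nm\id a\le M}\Big|\sumstar_{\Nm\id b\le N}\lambda_{\id b}\chi_{\id b}(\id a)\Big|^2\ll_{d,\eps}4^{|\mathcal S|}(DMN)^\eps\big(M+N+\sqrt{DMN}\big)\|\lambda\|^2 .
\]
\end{thm}

Every quadratic Hecke family admits such a set $\mathcal S$ (Lemma \ref{lem:hecke}), so this contains \eqref{eq:GL}. For the Fisher--Friedberg family of \cite[\S2]{GL} one may take the primes dividing $\id c$, and then $4^{|\mathcal S|}\ll(\Nm\id c)^\eps$. As an application, a whole fourth moment satisfies the bound that convexity gives for one of its terms.

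\begin{cor}\label{cor:moment}
For every number field $k$ and every $M\ge1$, we have $\sum_{\Nm\id f_\chi\le M}|L(\frac12,\chi)|^4\ll_{d,\eps}(DM)^{1+\eps}$.
\end{cor}

For a fixed field the factor $(MN)^\eps$ can be reduced as well. We write $\id a\sim N$ for $N/2<\Nm\id a\le N$.

\begin{thm}\label{thm:fixed}
For every number field $k$ and all $M,N\ge1$,
\[
\sum_{\id f_\chi\sim M}\Big|\sumstar_{\id b\sim N}\lambda_{\id b}\chi(\id b)\Big|^2\ll_{k,\eps}\big(M+N+(MN)^{1/2+\eps}\big)\|\lambda\|^2 .
\]
If $\zeta_k$ has no zero in the interval $(0,1)$, the left side is $\ll_k(M+N)\|\lambda\|^2$.
\end{thm}

\begin{rem}
One expects Theorem \ref{thm:main} to hold without the term $\sqrt{DMN}$, and we do not prove this. The case $M=N=1$ alone would give the conjectured bound $|\Cl_k[2]|\ll D^\eps$. Indeed, replacing $\sqrt D$ by any fixed smaller power would, for large $d$, improve the bound $D^{1/2-1/(2d)+\eps}$ of \cite{BST}. We also do not know how to remove the hypothesis on real zeros in Theorem \ref{thm:fixed}.
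\end{rem}

\begin{rem}
Theorem \ref{thm:main} assumes nothing about zeros of $\zeta_k$ or about small primes of $k$. Its implied constant is ineffective.
\end{rem}

Two ingredients are borrowed. From Heath-Brown \cite{HB} we take the plan of alternating a summation formula with reciprocity, and the cancellation between the contributions of squares to the two sides of that formula. Lengthening a sum by squares, as we do, is also central to Li's work \cite{Li}. From \cite{JLT} we take the summation formula itself: the modified Euler factors, the weights $\varphi(\id n)/\Nm\id n$ and the Gaussian in Section \ref{sec:sum} all appear there for $k=\Q$. The modified $L$-function goes back to Zagier \cite{Z}, and positivity of a similar kind underlies \cite{TZ}. The main new step is the descent of Section \ref{sec:descent}, in which the powers of $D$ do not accumulate.

The paper is arranged as follows. Section \ref{sec:families} introduces the families that we work with, and Section \ref{sec:sum} gives their summation formula. In Section \ref{sec:overview} we reduce the uniform results to a bound for one norm, Theorem \ref{thm:B}. Section \ref{sec:descent} derives that bound from a recursive estimate, Proposition \ref{prop}, which is established in Section \ref{sec:prop}. Theorem \ref{thm:fixed} is proved in Section \ref{sec:fixed}.

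\section{Coherent families}\label{sec:families}

Before Section \ref{sec:fixed}, implied constants depend only on $d$, on $\eps$ and on any displayed subscripts. Let $\tau$ be the divisor function on ideals, $I(T)$ the number of nonzero integral ideals of norm at most $T$, and $\kappa$ the residue of $\zeta_k$ at $1$. We use the standard bounds
\[
\tau(\id a)\ll(\Nm\id a)^\eps,\qquad I(T)\ll T^{1+\eps},\qquad |\Cl_k|\ll D,\qquad D^{-\eps}\ll\kappa\ll D^\eps ,
\]
the last being the theorem of Siegel and Brauer \cite{Br}. We also use $|\zeta_k(\sigma+it)|^{\pm1}\le\zeta(\sigma)^d$ for $\sigma>1$, and the convexity bound $\zeta_k(\sigma+it)\ll_\sigma(D(1+|t|)^d)^{(1-\sigma)/2+\eps}$ for $0<\sigma<1$. Shifting a contour to $\sigma=1/2$ gives $\sum_{\Nm\id n\le T}(1-\Nm\id n/T)^d=\kappa T/(d+1)+O(T^{1/2}D^{1/4+\eps})$. Hence
\begin{equation}\label{eq:ideals}
I(T)\gg D^{-\eps}T\qquad\text{for }T\ge D^{1/2+\eps}.
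\end{equation}

We view quadratic characters as characters of the id\`ele class group. They are the products of Hilbert symbols $\prod_v(\beta,\cdot)_v$ with $\beta\in k^\times$. Call a prime $\id p$ odd if $\id p\nmid2$, and even otherwise. At an odd prime, $(\beta,\cdot)_{\id p}$ is ramified exactly when $v_{\id p}(\beta)$ is odd, and it then restricts to the Legendre symbol on units. At an even prime, $v_{\id p}(\beta)$ is even if the character is unramified, and the conductor exponent is never $1$.

Fix a uniformizer $\varpi_{\id p}$ at each prime, and put
\[
\chi[\id a]=\prod_{\id p}\chi_{\id p}(\varpi_{\id p})^{v_{\id p}(\id a)}\in\{\pm1\}.
\]
This is multiplicative in $\chi$ and in $\id a$, and equals $\chi(\id a)$ when $\id a$ is prime to $\id f_\chi$.

\begin{defi}
A \textbf{coherent family} is a finite set $\F$ of quadratic characters, each equipped with a squarefree ideal $\id q_\chi$, its \textbf{level}, such that for all $\chi,\chi'\in\F$ the character $\chi\chi'$ is trivial at the infinite places and has conductor $\id q_\chi\id q_{\chi'}(\id q_\chi,\id q_{\chi'})^{-2}$. We set $\chi\langle\id b\rangle=\chi[\id b]$ if $(\id b,\id q_\chi)=1$, and $\chi\langle\id b\rangle=0$ otherwise.
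\end{defi}

Ramification shared by the whole family need not appear in the levels. In particular, if $\id g$ divides every level, the family is still coherent with the levels $\id q_\chi/\id g$.

Let $\mathcal C=\Cl_k/\Cl_k^2$. Its dual $\widehat{\mathcal C}$ consists of the quadratic characters that are unramified at every place.

\begin{lemma}\label{lem:levels}
Two members of a coherent family have the same level if and only if their product lies in $\widehat{\mathcal C}$. All the levels have the same even prime factors and the same class in $\mathcal C$.
\end{lemma}

\begin{proof}
The first claim is immediate. The conductor of $\chi\chi'=\prod_v(\beta,\cdot)_v$ is squarefree, so it has no even prime factor. It follows that $(\beta)$ is $\id q_\chi\id q_{\chi'}$ times the square of a fractional ideal.
\end{proof}

Recall from \cite[Definition 1]{GL} that a quadratic Hecke family comes with a homomorphism $[\cdot]$ from the ideals prime to $\id c$ to a finite group $G$. For coprime $\id a$ and $\id b$, the values $\chi_{\id a}(\id b)$ and $\chi_{\id b}(\id a)$ differ by a sign depending only on $[\id a]$ and $[\id b]$, and $\chi_{\id a}\chi_{\id b}$ has conductor $\id{ab}$ if $[\id a]=[\id b]$.

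\begin{lemma}\label{lem:hecke}
Every quadratic Hecke family satisfies the hypothesis of Theorem \ref{thm:family} for some $\mathcal S$.
\end{lemma}

\begin{proof}
By reciprocity, the value of $\chi_{\id b}\prod_{\id p\mid\id b}\chi_{\id p}$ at all but finitely many primes $\id r$ depends only on $[\id r]$. At most $2^{|G|}$ quadratic characters have this property. Put their ramified primes in $\mathcal S$. In each class $g\in G$ that contains a prime, choose one, say $\id p_g$, and add to $\mathcal S$ both $\id p_g$ and the ramified primes of $\chi_{\id p_g}$. This suffices, since $\chi_{\id p}\chi_{\id p_g}$ has conductor $\id p\id p_g$ for every other prime $\id p$ of class $g$.
\end{proof}

\section{A summation formula for coherent families}\label{sec:sum}

Throughout this section, $\F$ is a coherent family with levels $\id q_\chi\sim M$, and $q_\chi=\Nm\id q_\chi$. For $\chi,\chi'\in\F$ define
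\[
Z(s;\chi,\chi')=L(s,\chi\chi')\prod_{\id p\mid(\id q_\chi,\id q_{\chi'})}\big(1-\chi[\id p]\chi'[\id p]\,\Nm\id p^{-s}+\Nm\id p^{1-2s}\big).
\]
Let $\gamma(s)=(\pi^{-s/2}\Gamma(s/2))^{r_1}((2\pi)^{-s}\Gamma(s))^{r_2}$, where $(r_1,r_2)$ is the signature of $k$. Quadratic characters have root number $1$, and each factor in the product above becomes invariant under $s\mapsto1-s$ when multiplied by $\Nm\id p^{s-1/2}$. Therefore
\[
\Lambda(z;\chi,\chi')=(Dq_\chi q_{\chi'})^{z/2}\gamma(\tfrac12+z)Z(\tfrac12+z;\chi,\chi')
\]
is an even function of $z$. It is entire if $\chi\ne\chi'$. If $\chi=\chi'$, its only poles are simple ones at $z=\pm\frac12$, with residues $\pm\gamma(1)\kappa D^{1/4}q_\chi^{1/2}$. Away from the poles it is bounded in vertical strips.

Define coefficients $c_{\id a}(\chi,\chi')$ by expanding the Euler products in
\[
Z(s;\chi,\chi')=\frac{\zeta_k(2s)}{\zeta_k(2s+1)}\sum_{\id a}\frac{c_{\id a}(\chi,\chi')}{\Nm\id a^{s}},
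\]
and put $c_{\id a}(\alpha)=\sum_{\chi,\chi'}\alpha_\chi\overline{\alpha_{\chi'}}\,c_{\id a}(\chi,\chi')$ for $\alpha\in\C^\F$.

\begin{lemma}\label{lem:positive}
We have $|c_{\id a}(\chi,\chi')|\le M$ and $c_{\id a}(\alpha)\ge0$. For squarefree $\id b$ we have $c_{\id b}(\alpha)=|\sum_\chi\alpha_\chi\chi\langle\id b\rangle|^2$. In general, write $\id a=\id b\id d\id e^2$ with $\id{bd}$ squarefree, $\id d\mid\id e$ and $(\id b,\id e)=1$. Then
\begin{equation}\label{eq:cupper}
c_{\id a}(\alpha)\le\frac{\tau(\id e)}{\Nm\id e}\sum_{\id g\mid\id e}(\Nm\id g)^2\Big|\sum_{\chi:\,(\id q_\chi,\id e)=\id g}\alpha_\chi\,\chi[\id d]\,\chi\langle\id b\rangle\Big|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $p=\Nm\id p$ and $U=\chi[\id p]\chi'[\id p]p^{-s}$. The Euler factor of $Z(s;\chi,\chi')/\zeta_k(2s)$ at $\id p$ is $1+U$, $1-U^2$ or $1+(p-1)U^2+pU^3$, according as $\id p$ divides neither, one or both of the levels. Dividing by $1-U^2/p$, we find
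\[
c_{\id a}(\chi,\chi')=\chi[\id a]\chi'[\id a]\prod_{\id p^j\|\id a}C_j\big(v_{\id p}(\id q_\chi),v_{\id p}(\id q_{\chi'})\big),
\]
where the matrices $C_j$, indexed by $\{0,1\}$, are
\[
C_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
C_2=\frac1p\begin{pmatrix}1&1-p\\1-p&p^2-p+1\end{pmatrix},\quad
C_3=\frac1p\begin{pmatrix}1&0\\0&p^2\end{pmatrix},
\]
and $C_{j+2}=C_j/p$ for $j\ge2$. The lower right entries are at most $p$, and the others are at most $1$ in absolute value. Since $\det C_2=1/p$, every $C_j$ is positive semidefinite. As quadratic forms, $C_j\le2p^{-\lfloor j/2\rfloor}\operatorname{diag}(1,p^2)$ for $j\ge2$. Tensor products preserve inequalities between positive semidefinite forms, and the lemma follows.
\end{proof}

Put $Y=\sqrt D\,M$ and $\ell_\chi=\log(q_\chi/M)\in(-1,0]$. For real $y$, let $\alpha^y$ be the vector with entries $\alpha_\chi e^{-(y-\ell_\chi)^2}$, so that $\|\alpha^y\|^2\ll e^{-y^2}\|\alpha\|^2$. We attach to $\alpha$ the nonnegative function
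\[
\mu(x)=\sum_{\id a}\frac{c_{\id a}\big(\alpha^{\log(\Nm\id a/Y)-x}\big)}{\sqrt{\Nm\id a}} .
\]
By a change of variable,
\begin{equation}\label{eq:unfold}
\int_\R f(x)\mu(x)\,dx=\int_\R\sum_{\id a}\frac{c_{\id a}(\alpha^y)}{\sqrt{\Nm\id a}}\,f\Big(\log\frac{\Nm\id a}{Y}-y\Big)\,dy .
\end{equation}

Let $W$ be the inverse Mellin transform of $\gamma$. As a multiplicative convolution of copies of $2e^{-\pi t^2}$ and $e^{-2\pi t}$, it is positive and decreasing. It satisfies $W(t)\ll_\sigma t^{-\sigma}$ for all $\sigma>0$. Set
\begin{equation}\label{eq:nu}
\nu(x)=e^{-x/2}\sum_{\id n}\frac{\varphi(\id n)}{\Nm\id n}\,W\big((\Nm\id n)^2e^{-x}\big).
\end{equation}
For $\Re z>0$, termwise integration gives
\[
\int_\R\nu(x)e^{-zx}\,dx=H(z):=\gamma(\tfrac12+z)\frac{\zeta_k(1+2z)}{\zeta_k(2+2z)} .
\]

\begin{lemma}\label{lem:identity}
There is a number $\rho$ with $0\le\rho\ll\kappa\sqrt Y\|\alpha\|^2$ such that, for all real $t$,
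\[
\int_\R\big(\nu(t-x)-\nu(-t-x)\big)\mu(x)\,dx=2\rho\sinh(t/2).
\]
\end{lemma}

\begin{lemma}\label{lem:nu}
Let $\nu_\infty$ be the residue of $H$ at $0$, and let $0<\eps<1/2$. For all real $x$:
\begin{enumerate}
\item[(i)] $\nu(x)\ll_\sigma e^{\sigma x}$ for every $\sigma>0$;
\item[(ii)] $\nu(x)=\nu_\infty+O\big(\sqrt D\,e^{-(1/2-\eps)x}\big)$;
\item[(iii)] $\nu(x)\gg S^{-1-\eps}I(S)$ if $S\ge1$ and $|x-2\log S|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:identity}]
We have
\[
\int_\R e^{-(y-\ell)^2-(y-\ell')^2+zy}\,dy=\sqrt{\pi/2}\;e^{z^2/8}\,e^{-(\ell-\ell')^2/2}\,e^{z(\ell+\ell')/2}.
\]
Apply \eqref{eq:unfold} with $f(x)=e^{-zx}$ and $\Re z>1/2$, where everything converges absolutely. It shows that the continuous function $\Phi=\nu*\mu$ has Laplace transform
\[
F(z)=\sqrt{\pi/2}\;e^{z^2/8}\sum_{\chi,\chi'}\alpha_\chi\overline{\alpha_{\chi'}}\,e^{-(\ell_\chi-\ell_{\chi'})^2/2}\Lambda(z;\chi,\chi').
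\]
This function is even and decays rapidly in vertical strips. Its residues at $\pm\frac12$ are $\pm\rho$, with $\rho$ of the stated size. In $\Phi(t)=\frac1{2\pi i}\int_{(1)}F(z)e^{zt}\,dz$, move the line to $\Re z=-1$ and replace $z$ by $-z$. The result is $\Phi(t)=\rho e^{t/2}-\rho e^{-t/2}+\Phi(-t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nu}]
Part (i) follows from $\nu(x)=\frac1{2\pi i}\int_{(\sigma)}H(z)e^{zx}\,dz$. For (ii), move the line to $\Re z=-\frac12+\eps$ and use the convexity bound. For (iii), keep only the terms $\Nm\id n\le S$ in \eqref{eq:nu}, and use $\varphi(\id n)/\Nm\id n\ge1/\tau(\id n)$.
\end{proof}

\section{Outline of the proof of Theorem \ref{thm:main}}\label{sec:overview}

Let $B(M,N)$ be the supremum of the squared operator norms of the matrices
\[
\big(\chi\langle\id b\rangle\big),\qquad\chi\in\F,\quad\id b\sim N\text{ squarefree},
\]
taken over all coherent families $\F$ with levels $\id q_\chi\sim M$. It vanishes unless $M,N\ge1$. By Lemma \ref{lem:levels},
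\begin{equation}\label{eq:trivial}
|\F|\ll DM^2,\qquad B(M,N)\ll DM^2N^2 .
\end{equation}
The uniform results all come from the following bound.

\begin{thm}\label{thm:B}
For $M,N\ge1$, we have $B(M,N)\ll(DMN)^\eps\big(M+N+\sqrt{DMN}\big)$.
\end{thm}

It rests on two facts. The first is a symmetry, in which it is essential that no factor $|\mathcal C|$ is lost.

\begin{lemma}\label{lem:symmetry}
We have $B(M,N)\ll B(N,M)$.
\end{lemma}

The second is a recursive estimate, in terms of
\[
B^*(M,K)=\sup_{g\ge1,\ r\ge g^2}g\,B(M/g,K/r).
\]

\begin{prop}\label{prop}
Let $0<\eps<1/10$, $X\ge\max(D,2)$, $1\le M,N\le X$ and $1\le S\le X^2$. Put $K=DM^2/(S^2N)$, and suppose that $K\le\sqrt D\,M$ and $K\le DN$. Then there is a $T\ge1$ such that
\[
I(S)B(M,N)\ll X^{O(\eps)}S^2N\Big(1+\frac{\min(I(T),\sqrt D)}{\sqrt D\,M}\,B^*\Big(M,\frac{4X^{2\eps}K}{T^2}\Big)\Big).
\]
The constant in $O(\eps)$ is absolute.
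\end{prop}

Here the sum of length $N$ has been lengthened by the squares of the ideals of norm up to $S$, and $K$ is the length of the dual sum. This is efficient when $I(S)$ is about $S$, which \eqref{eq:ideals} guarantees only beyond $\sqrt D$. However, the same counting function appears on the right side. If $k$ has many small ideals, we can use them to lengthen the sum. If it has few, the dual sum contains few squares. Section \ref{sec:descent} plays these two cases against each other.

In the rest of this section we prove Lemma \ref{lem:symmetry} and deduce the uniform results from Theorem \ref{thm:B}. We repeatedly use the fact that the squared norm of a matrix is at most the sum of the squared norms of its blocks.

\begin{proof}[Proof of Lemma \ref{lem:symmetry}]
Let $\F$ be coherent with levels $\sim M$. Enlarging $\F$, we may assume that it is stable under multiplication by $\widehat{\mathcal C}$. Let $\mathcal Q$ be the set of its levels, and choose a member $\chi_{\id q}$ of each level $\id q$. By Lemma \ref{lem:levels} and orthogonality,
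\[
\sum_{\chi\in\F}\Big|\sumstar_{\id b\sim N}\lambda_{\id b}\chi\langle\id b\rangle\Big|^2=|\mathcal C|\sum_{c\in\mathcal C}\sum_{\id q\in\mathcal Q}\Big|\sumstar_{\id b\sim N,\ \id b\in c}\lambda_{\id b}\chi_{\id q}\langle\id b\rangle\Big|^2 .
\]
So it suffices to fix $c$ and show that $|\mathcal C|\,\|A\|^2\ll B(N,M)$, where $A=(\chi_{\id q}\langle\id b\rangle)$ with $\id q\in\mathcal Q$ and $\id b\in c$.

Fix $\id b_0\in c$ squarefree and $\id q_0\in\mathcal Q$. Let $x_{\id b}$ be the id\`ele equal to $\varpi_{\id p}$ at each $\id p\mid\id b$ and to $1$ elsewhere. For $\id b\in c$ there is a $\beta_{\id b}\in k^\times$ such that $\beta_{\id b}x_{\id b}x_{\id b_0}$ is a square times an id\`ele $u_{\id b}$ whose finite components are units. Put $\psi_{\id b}=\prod_v(\beta_{\id b},\cdot)_v$. By coherence, the character $\omega=\chi_{\id q}\chi_{\id q_0}$ satisfies
\[
\omega[\id b]\,\omega[\id b_0]=\omega(u_{\id b})=\prod_{\id p\mid\id q,\ \id p\text{ odd}}(u_{\id b},\varpi_{\id p})_{\id p}\prod_{\id p\mid\id q_0,\ \id p\text{ odd}}(u_{\id b},\varpi_{\id p})_{\id p}.
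\]
For $\id p\nmid\id b$ we have $(u_{\id b},\varpi_{\id p})_{\id p}=\psi_{\id b}[\id p]\,(x_{\id b_0},\varpi_{\id p})_{\id p}$. The even part of $\id q$ does not depend on $\id q$. Hence there are signs $e(\id q)$ and $e'(\id b)$ with
\begin{equation}\label{eq:recip}
\chi_{\id q}[\id b]=e(\id q)\,e'(\id b)\,\psi_{\id b}[\id q]\qquad\text{whenever }(\id b,\id q)=1 .
\end{equation}

Sort the ideals $\id b$ by their even part and by the components of $\psi_{\id b}$ at the places $v\mid2\infty$. This cuts $A$ into $O(1)$ blocks $A'$. Within one block, $\psi_{\id b}\psi_{\id b'}$ is trivial at all $v\mid2\infty$, and is ramified at an odd prime exactly when that prime divides just one of $\id b,\id b'$. So the characters $\psi_{\id b}\xi$ with $\xi\in\widehat{\mathcal C}$ form a coherent family, in which $\psi_{\id b}\xi$ has level $\id b\sim N$. Each $\xi$ is constant on $\mathcal Q$, by Lemma \ref{lem:levels}. By \eqref{eq:recip}, the columns $\id q\in\mathcal Q$ of the matrix of this family therefore consist, up to signs of rows and columns, of $|\mathcal C|$ stacked copies of the transpose of $A'$. Thus $|\mathcal C|\,\|A'\|^2\le B(N,M)$.
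\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:family}]
Sort the quadratic characters with $\id f_\chi\sim M$ by their components at the places $v\mid2\infty$. There are $O(1)$ classes. Each is coherent when $\id q_\chi$ is taken to be the radical of $\id f_\chi$. Then $\chi\langle\id b\rangle=\chi(\id b)$, and $\id f_\chi/\id q_\chi$ is constant on the class. Consequently
\begin{equation}\label{eq:reduction}
\sum_{\id f_\chi\sim M}\Big|\sumstar_{\id b\sim N}\lambda_{\id b}\chi(\id b)\Big|^2\ll\sup_{M'\le M}B(M',N)\,\|\lambda\|^2 ,
\end{equation}
and Theorem \ref{thm:main} follows by dyadic decomposition.

For Theorem \ref{thm:family}, sort the $\chi_{\id b}$ in the same way, and also according to which primes of $\mathcal S$ divide $\id b$ and which are ramified. Each of the $O(4^{|\mathcal S|})$ classes is coherent, the level of $\chi_{\id b}$ being the part of $\id b$ prime to $\mathcal S$. For a given $\id a$, either $\chi_{\id b}(\id a)=0$ on the whole class or $\chi_{\id b}(\id a)=\chi_{\id b}\langle\id a\rangle$ on the whole class. A matrix and its transpose have the same norm, so we conclude as before.
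\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moment}]
The convexity bound covers $\chi=1$. For the other characters, apply the approximate functional equation \cite[Theorem 5.3]{IK} to $L(s,\chi)^2$, truncate at $V=(2DM)^{1+\eps}$, and separate the variables by Mellin inversion. This bounds the moment by
\[
V^{O(\eps)}\Big(1+\sup_{t\in\R}\sum_{\Nm\id f_\chi\le M}\Big|\sum_{\Nm\id n\le V}\frac{\tau(\id n)\chi(\id n)}{\Nm\id n^{1/2+\eps+it}}\Big|^2\Big).
\]
Write $\id n=\id b\id e^2$ with $\id b$ squarefree, and apply Cauchy--Schwarz in $\id e$ with the weights $1/\Nm\id e$. The resulting sequences in $\id b$ have norm $\ll V^\eps$. Theorem \ref{thm:main} then gives $V^{O(\eps)}(M+V+\sqrt{DMV})\ll V^{1+O(\eps)}$.
\end{proof}

\section{A descent, and the reduction of Theorem \ref{thm:B}}\label{sec:descent}

We now deduce Theorem \ref{thm:B} from Proposition \ref{prop}. Suppose that it fails for some degree $d$ and for $\eps=2\eta$, where $0<\eta<1/4$. Then there are fields $k_j$ of degree $d$ and numbers $M_j,N_j\ge1$ with
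\[
B(M_j,N_j)\ge jX_j^{2\eta}\big(M_j+N_j+\sqrt{D_jM_jN_j}\big),\qquad X_j=D_jM_jN_j .
\]
By \eqref{eq:trivial}, $X_j\to\infty$.

In this section $D$, $X$, $M$, $N$ and similar quantities denote sequences indexed by $j$, and $B$ and $I$ refer to $k_j$. Fix a nonprincipal ultrafilter on the indices. Conditions on sequences need only hold on a set in the ultrafilter. For a nonnegative sequence $A$, let
\[
\ex(A)=\lim\frac{\log A_j}{\log X_j}\in[-\infty,\infty],
\]
the limit being taken along the ultrafilter. We write $A\lesssim A'$ if $\ex(A)\le\ex(A')$, and $A\approx A'$ if $\ex(A)=\ex(A')$. Any of our estimates may be applied with $\eps=\eps_j$ tending to $0$ so slowly that the implied constant is at most $\log X_j$. That constant and the factor $X^{O(\eps)}$ are then $\lesssim1$.

Let $\delta=\ex(D)\in[0,1]$. The scales at which ideals are plentiful form the set
\[
\G=\{\ex(S^2):\ S\ge1,\ \ex(S)<\infty,\ I(S)\approx S\}.
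\]
It contains $0$, and by \eqref{eq:ideals} it contains $[\delta,\infty)$. It is closed under addition, because $I(S)I(S')\lesssim I(SS')\lesssim SS'$ by the divisor bound. Put $s_0=\inf(\G\setminus\{0\})$, so that $0\le s_0\le\delta$.

Next, put
\[
\Delta=\sqrt D\,X^\eta,\qquad\Omega(M,N)=M+N+\Delta\sqrt{MN},\qquad\Theta=\sup_{1\le M,N\le X}\frac{B(M,N)}{\Omega(M,N)} .
\]
Our assumption and \eqref{eq:trivial} give $\eta\le\ex(\Theta)<\infty$. Define the set of extremal points
\[
\Sigma=\big\{(\ex M,\ex N):\ 1\le M,N\le X,\ B(M,N)\approx\Theta\,\Omega(M,N)\big\}\subset[0,1]^2 .
\]
It is nonempty, and by Lemma \ref{lem:symmetry} it is stable under exchange of the coordinates. The next lemma produces new extremal points from old ones.

\begin{lemma}\label{lem:move}
Let $(m,n)\in\Sigma$ and $s\in\G$. Put $v=n+s-m$ and $n_1=m+\delta-v$. Suppose that $s<4$, $v>\delta/2$ and $n_1<\min(1,n+\delta)$, and that either $s=0$ or $v\le\delta+2\eta$. Then at least one of the following holds:
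\begin{enumerate}
\item[(a)] $(m,n_1)\in\Sigma$;
\item[(b)] there is a point $(m',n')\in\Sigma$ with $m'\le m$ and $n'\le n_1-s_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose sequences $M,N,S$ as in the definitions of $\Sigma$ and $\G$. Then $K=DM^2/(S^2N)$ has $\ex(K)=n_1$, and the hypotheses of Proposition \ref{prop} hold. Since $I(S)\approx S$, there are $T\ge1$, $g\ge1$, $r\ge g^2$ and $K'\approx K/T^2$ with
\[
B(M,N)\lesssim SN+P\,g\,B(M/g,K'/r),\qquad P=\frac{SN\min(I(T),\sqrt D)}{\sqrt D\,M}.
\]
We have $SN\lesssim\Omega(M,N)$. This is clear if $s=0$, and otherwise $SN\approx X^{v/2}\sqrt{MN}\lesssim\Delta\sqrt{MN}$. As $\ex(\Theta)>0$, the term $SN$ may therefore be dropped. In particular $B(M/g,K'/r)\ne0$, so both arguments are at least $1$. They are at most $X$, because $n_1<1$.

Since $g/r\le r^{-1/2}$ and $K'\lesssim\sqrt D\,M\le\Delta^2M$, we have
\[
g\,\Omega(M/g,K'/r)\lesssim M+r^{-1/4}\Delta\sqrt{MK'} .
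\]
Using $\sqrt K=\sqrt D\,M/(S\sqrt N)$, we obtain the chain
\begin{align*}
\Theta\,\Omega(M,N)&\lesssim P\,g\,B(M/g,K'/r)\le\Theta\,P\,g\,\Omega(M/g,K'/r)\\
&\lesssim\Theta\Big(\frac{\min(I(T),\sqrt D)}{\sqrt D}\,SN+\frac{I(T)}{T\,r^{1/4}}\,\Delta\sqrt{MN}\Big)\lesssim\Theta\,\Omega(M,N).
\end{align*}
So all members of the chain have the same exponent. It follows that
\[
(m',n')=\big(m-\ex(g),\ n_1-\ex(T^2)-\ex(r)\big)\in\Sigma,
\]
and that one of the two fractions in the last line is $\approx1$. If it is the first, then $\ex(T^2)\ge\delta\ge s_0$, and (b) holds. If it is the second, then $\ex(r)=\ex(g)=0$ and $\ex(T^2)\in\G$. This gives (a) if $\ex(T^2)=0$, and (b) otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\Pi(m,n)=2\eta^{-1}\min(m,n)+m+n$. We show that from any point of $\Sigma$ one can pass to another at which $\Pi$ is smaller by at least $\eta$. This is a contradiction, since $\Sigma$ is nonempty and $\Pi\ge0$ on it. Let $(m,n)\in\Sigma$. By symmetry we may assume $u=n-m\ge0$.

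\emph{Case 1: $2u\ge\delta+\eta$ or $s_0\le u$.} If $2u\ge\delta+\eta$, take $s=0$. Otherwise $\G$ has an element in $(0,u+\eta]$. Some positive multiple $s$ of that element lies in the interval
\[
[\delta+\eta-2u,\ \delta+2\eta-u],
\]
which has length $u+\eta$, and then $v=u+s\le\delta+2\eta$. In both situations $2u+s\ge\delta+\eta$, so that $v>\delta/2$ and $n_1\le n-\eta$. Lemma \ref{lem:move} gives $(m',n')\in\Sigma$ with $m'\le m$ and $n'\le n-\eta$, as required.

\emph{Case 2: $2u<\delta+\eta$ and $s_0>u$.} Here we lengthen the shorter sum instead. Consider the points $(p,q)\in\Sigma$ with
\begin{equation}\label{eq:pq}
p\le n,\qquad-\eta\le p-q\le u .
\end{equation}
One of them is $(n,m)$. Lemma \ref{lem:move} applies to any such point with $s=\delta+\eta+p-q$. Indeed, $s\in\G$ because $s\ge\delta$, and we have $v=\delta+\eta$ and $n_1=p-\eta<q+\delta$.

If (a) holds, then by symmetry $(p-\eta,p)$ lies in $\Sigma$. It again satisfies \eqref{eq:pq}, and we repeat the step with it. The first coordinate cannot decrease by $\eta$ indefinitely, so eventually (b) holds. We then have a point of $\Sigma$ with a coordinate at most $n-\eta-s_0<m-\eta$. Compared with $(m,n)$, the first term of $\Pi$ has dropped by at least $2$, and the sum of the coordinates has grown by at most $1$. This completes the proof.
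\end{proof}

\section{Proof of Proposition \ref{prop}}\label{sec:prop}

\subsection{Passing between $B$ and $\mu$}

\begin{lemma}\label{lem:lower}
Let $M,N\ge1$ and $x_0=\log(N/Y)$. There are a coherent family with levels $\sim M$ and a vector $\alpha$ with $\|\alpha\|\ll1$ such that
\[
B(M,N)\le2\sqrt N\int_{|x-x_0|\le1}\mu(x)\,dx .
\]
\end{lemma}

\begin{proof}
By duality, there are $\F$ and a unit vector $\beta\in\C^\F$ such that the sum of $|\sum_\chi\beta_\chi\chi\langle\id b\rangle|^2$ over squarefree $\id b\sim N$ is at least $B(M,N)/2$. (If $B(M,N)=0$ there is nothing to prove.) Define $\alpha$ by $\beta=\int_{-1}^0\alpha^y\,dy$. Then $\|\alpha\|\ll1$. By Cauchy--Schwarz and Lemma \ref{lem:positive},
\[
\Big|\sum_\chi\beta_\chi\chi\langle\id b\rangle\Big|^2\le\int_{-1}^0c_{\id b}(\alpha^y)\,dy .
\]
For $\id b\sim N$ and $-1\le y\le0$ we have $|\log(\Nm\id b/Y)-y-x_0|\le1$. The lemma follows from \eqref{eq:unfold} and positivity.
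\end{proof}

\begin{lemma}\label{lem:upper}
For a coherent family with levels $\sim M$, any vector $\alpha$ and any $K\ge1$,
\[
\sum_{\id a\sim K}c_{\id a}(\alpha)\ll(MK)^\eps B^*(M,K)\|\alpha\|^2 .
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:cupper}, and fix $\id e$, $\id d$ and $\id g$. Put $g=\Nm\id g$ and $r=\Nm(\id d\id e^2)\ge g^2$. The characters with $(\id q_\chi,\id e)=\id g$ form a coherent family with levels $\id q_\chi/\id g\sim M/g$. This change of level does not affect $\chi\langle\id b\rangle$, since $(\id b,\id e)=1$. The sum of the squares over $\id b\sim K/r$ is therefore at most $g^{-1}B^*(M,K)\sum_{\id g\mid\id q_\chi}|\alpha_\chi|^2$. Altogether we get at most
\[
B^*(M,K)\sum_\chi|\alpha_\chi|^2\sum_{\id g\mid\id q_\chi}\ \sum_{\id g\mid\id e,\ \Nm\id e\le K}\frac{\tau(\id e)^2}{\Nm(\id e/\id g)},
\]
and the divisor bound finishes the proof.
\end{proof}

\subsection{Cancellation of the squares}

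Take $\F$ and $\alpha$ from Lemma \ref{lem:lower}, and let $t=\log(Y/K)$. Then $t\ge0$ by hypothesis, and $t-x_0=2\log S$. Put
\[
E(w)=\min\big(\nu(w),\ \sqrt D\,e^{-(1/2-\eps)w}\big).
\]
We claim that, for all real $x$,
\begin{equation}\label{eq:majorant}
\nu(t-x)\mathbf 1_{|x-x_0|\le1}\le\nu(t-x)-\nu(-t-x)+O\big(E(-t-x)\big).
\end{equation}
Write $w=-t-x$. If $|x-x_0|>1$, we must bound $\nu(w)-\nu(w+2t)$ from above. It is at most $\nu(w)$. It is also $O(\sqrt D\,e^{-(1/2-\eps)w})$, by Lemma \ref{lem:nu}(ii), because the two terms $\nu_\infty$ cancel. If $|x-x_0|\le1$, then $e^w\ll K/N\le D$. Lemma \ref{lem:nu}(i) gives $\nu(w)\ll e^{\eps w}\ll\sqrt D\,e^{-(1/2-\eps)w}$, so $\nu(w)\ll E(w)$. This proves \eqref{eq:majorant}.

Integrate \eqref{eq:majorant} against $\mu$, and apply Lemmas \ref{lem:identity}, \ref{lem:nu}(iii) and \ref{lem:lower}. Since $\rho e^{t/2}\ll\kappa Y/\sqrt K=\kappa S\sqrt N$, we obtain
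\begin{equation}\label{eq:key}
\frac{I(S)B(M,N)}{S^{1+\eps}\sqrt N}\ll\kappa S\sqrt N+\int_\R\sum_{\id a}\frac{c_{\id a}(\alpha^y)}{\sqrt{\Nm\id a}}\,E\Big(\log\frac K{\Nm\id a}+y\Big)\,dy .
\end{equation}

\subsection{The dual sum}

We have $K\le X^{3/2}$, and $c_{\id a}(\alpha^y)\ll X^4e^{-y^2}$ by Lemma \ref{lem:positive} and \eqref{eq:trivial}. By Lemma \ref{lem:nu}(i), the weight $E$ in \eqref{eq:key} is $\ll_\sigma(Ke^y/\Nm\id a)^\sigma$. Taking $\sigma=1$ shows that the range $|y|>\eps\log X$ contributes $O(1)$. Taking $\sigma=1+6/\eps$ shows the same for the terms with $\Nm\id a>X^\eps K$.

What remains is covered by $O(\log X)$ blocks $\id a\sim K'$, with $1\le K'\le2X^\eps K$ and $|y|\le\eps\log X$. For such a block, define $T\ge1$ by $K'=4X^{2\eps}K/T^2$. The argument $w$ of $E$ then satisfies
\[
\tfrac14X^{-3\eps}T^2\le e^w\le X^{-\eps}T^2 .
\]
Consider the series \eqref{eq:nu} for $\nu(w)$. Each term with $\Nm\id n\le T$ is $\ll e^{\eps w}\ll X^{O(\eps)}$. In the other terms, the argument $(\Nm\id n)^2e^{-w}$ of $W$ exceeds $X^\eps$. By the rapid decay of $W$, their total is $\ll X^{-3}e^w\zeta_k(2)\ll1$. Hence
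\[
E(w)\ll X^{O(\eps)}T^{-1}\min(I(T),\sqrt D).
\]
We also have $(\Nm\id a)^{-1/2}\ll T/\sqrt K=TS\sqrt N/(\sqrt D\,M)$. By Lemma \ref{lem:upper}, the block contributes
\[
\ll X^{O(\eps)}S\sqrt N\,\frac{\min(I(T),\sqrt D)}{\sqrt D\,M}\,B^*(M,K').
\]
Inserting the largest of these bounds into \eqref{eq:key} proves Proposition \ref{prop}. \qed

\section{Proof of Theorem \ref{thm:fixed}}\label{sec:fixed}

Implied constants may now depend on $k$. By \eqref{eq:reduction}, it is enough to prove the stated bounds for $B(M,N)$. Take $\mu$ from Lemma \ref{lem:lower}, so that $\rho\ll\sqrt M$. Over $\Q$, a positive weight is built in \cite{JLT} from Riemann's $\xi$-function. We use slowly varying weights instead.

\subsection{A criterion for positivity}

Let $J(z)=zH(z)$. At $s=0$, the function $\gamma(s)$ has a pole of order $r_1+r_2$, while $\zeta_k(s)$ vanishes to order $r_1+r_2-1$ with negative leading coefficient. Also $\zeta_k$ has no zero on $\Re s=1$. Hence $J$ is holomorphic on $\Re z\ge-\frac12$, and $J(\pm\frac12)>0$. If $\zeta_k$ has no zero in $(0,1)$, it is negative there, and $J>0$ on all of $[-\frac12,\frac12]$. Let $\mathcal Z$ be this interval in that case, and $\{\pm\frac12\}$ otherwise.

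For large $|\Im s|$, the function $1/\zeta_k$ and its derivatives grow at most polynomially in $\Re s\ge1$. By Stirling's formula, $J$ is therefore a Schwartz function on the lines $\Re z=\pm\frac12$. Since $J$ is the Laplace transform of $\nu'$, it follows that
\begin{equation}\label{eq:nuprime}
\nu'(w)\ll\frac{e^{-|w|/2}}{(1+|w|)^4},\qquad\int_\R\nu'(w)e^{-zw}\,dw=J(z)\quad(-\tfrac12\le z\le\tfrac12).
\end{equation}

Let $h$ be positive and even, with $\int h(x)e^{|x|/2}dx<\infty$ and
\begin{equation}\label{eq:h}
h(x+w)\le h(x)\,e^{|w|/2}(1+|w|)^2\qquad(x,w\in\R).
\end{equation}
Put $h^\sharp(x)=\int h(x+w)\nu'(w)\,dw$, so that $|h^\sharp|\ll h$. Differentiate the formula of Lemma \ref{lem:identity} in $t$, and integrate against $h(t)$. This gives
\begin{equation}\label{eq:hsharp}
\int_\R h^\sharp(x)\mu(x)\,dx=\frac\rho2\int_\R h(t)\cosh(t/2)\,dt .
\end{equation}
Both operations are justified by \eqref{eq:nuprime} and the bound $\mu(x)\ll_{M}e^{x/2}$, which follows from Lemma \ref{lem:positive} and $I(T)\ll T$.

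By \eqref{eq:nuprime} and \eqref{eq:h}, the range $|w|>R$ contributes $O(1/R)$ both to $h^\sharp(x)/h(x)$ and to $J(z)$. So there are constants $R,\theta_0>0$, depending only on $k$, with the following property: for all $x\in\R$ and $z\in\mathcal Z$,
\begin{equation}\label{eq:criterion}
\sup_{|w|\le R}\Big|\frac{h(x+w)}{h(x)}-e^{-zw}\Big|\le\theta_0\quad\Longrightarrow\quad h^\sharp(x)\gg h(x).
\end{equation}

\subsection{Two choices of weight}

Let $\theta\in(0,\frac12)$ be small in terms of $k$, and let $a=|x_0|$. Note that $\sqrt{MN}\,e^{a/2}\asymp M+N$. First take
\[
h(x)=e^{-|x|/2}\phi(|x|-a),\qquad
\phi(t)=\begin{cases}e^{\theta t}&\text{if }t\le0,\\(1+\theta t)^{-2}&\text{if }t\ge0.\end{cases}
\]
This function decreases with $|x|$, and $\phi(t')\le(1+t-t')^2\phi(t)$ for $t'\le t$. So \eqref{eq:h} holds. As $\log\phi$ is $2\theta$-Lipschitz, \eqref{eq:criterion} applies with $z=\pm\frac12$ whenever $\pm x\ge R$. For $|x|\le R$ we have $h(x)\ll e^{-\theta a}$. The right side of \eqref{eq:hsharp} is $O(\sqrt M)$, uniformly in $a$. Therefore
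\[
\int_\R h(x)\mu(x)\,dx\ll\sqrt M+e^{-\theta a}\int_{-R}^R\mu(x)\,dx .
\]
Since $h(x)\gg e^{-a/2}$ for $|x-x_0|\le1$, Lemma \ref{lem:lower} yields
\begin{equation}\label{eq:almost}
B(M,N)\ll M+N+\sqrt N\,e^{(1/2-\theta)a}\int_{-R}^R\mu(x)\,dx .
\end{equation}

Theorem \ref{thm:B} gives $B^*(M,K)\ll(MK)^\eps(M+K)$. With \eqref{eq:unfold} and Lemma \ref{lem:upper}, this shows that $\int_{-R}^R\mu\ll M^{1/2+\eps}$. The last term of \eqref{eq:almost} is then $O(M+N)$ if $e^{\theta a}\ge M^\eps$, and $O(M^{\eps/(2\theta)}\sqrt{MN})$ otherwise. As $\eps$ is arbitrary, the first assertion of the theorem follows.

Now suppose that $\zeta_k$ has no zero in $(0,1)$, and take
\[
h(x)=\frac{1}{1+\theta^2x^2}\exp\Big(-\frac{\sqrt{1+\theta^2x^2}}{2\theta}\Big).
\]
Again \eqref{eq:h} holds and $\int h(x)e^{|x|/2}dx<\infty$. For $|w|\le R$ we have
\[
\frac{h(x+w)}{h(x)}=e^{-zw+O(\theta)},\qquad z=\frac{\theta x}{2\sqrt{1+\theta^2x^2}}\in\mathcal Z .
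\]
By \eqref{eq:criterion}, $h^\sharp\gg h$ on the whole line. Thus \eqref{eq:hsharp} gives $\int_{-R}^R\mu\ll\sqrt M$, and \eqref{eq:almost} becomes $B(M,N)\ll M+N$. \qed

\end{document}
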